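\documentclass[oneside,10pt]{amsart}
\usepackage{geometry,amssymb,mathrsfs,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sy}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Transmission conditions for elastic waves]{The transmission conditions and limit laws of elastic waves in cracked bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise all limits of the traction-free problems $-\dv\C e(u)+\lambda u=h$ on $\Omega\setminus K_j$, where $K_j$ are arbitrary compact sets of vanishing volume. The result holds in every dimension $n\ge2$, for every elasticity tensor, and for all $\lambda>0$ simultaneously. The limits are exactly the responses that satisfy equilibrium and the localised energy inequalities valid for thin plates of the same material. When the sets $K_j$ concentrate on a hypersurface, this gives all transmission conditions of the elastic Neumann sieve. They include every matrix-valued capacitary measure. In contrast with the scalar case, they also include nonlocal and frequency-dependent laws, which carry waves along the interface. For isotropic materials the sharp bound for the speed of these waves is the plate velocity.
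\end{abstract}

\bigskip
\noindent\textbf{Keywords.} Neumann sieve, linear elasticity, homogenisation, cracks, compensated compactness.

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz open set, filled with a linearly elastic material of unit density and elasticity tensor $\C$. Let $(K_j)$ be compact subsets of $\Omega$ with $|K_j|\to0$. We determine all possible limits of the solutions of
\begin{equation}\label{pde}
-\dv\C e(u_j)+\lambda u_j=h\qquad\text{in }\Omega\setminus K_j,
\end{equation}
with zero traction on $\partial(\Omega\setminus K_j)$. Here $e(u)$ is the symmetric gradient and $\lambda>0$. Equation \eqref{pde} is the Laplace transform in time of the elastic wave equation, and we treat any set of values of $\lambda$ at once. No periodicity or regularity of the sets $K_j$ is assumed.

For the scalar equation $-\Delta u+u=h$, with $K_j$ shrinking to a hypersurface $M$, this is the Neumann sieve problem. Periodic sieves were studied in \cite{SP,Da,Mu,AP,An}. For arbitrary sieves, Cortesani \cite{Co} proved that the limit energy contains a local term $\int_M[u]^2\,d\mu$, where $[u]$ is the jump and $\mu$ is a capacitary measure. Dal Maso, Franzina and Zucco \cite{DFZ} showed that every such measure occurs, also for $p$-homogeneous energies. Together these results are the counterpart, for interfaces, of the theorem of Dal Maso and Mosco \cite{DM} on Dirichlet problems.

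The scalar theory rests on truncation, which prevents $u_j^2$ from concentrating on $M$. In elasticity there is no truncation, and the conclusion itself fails. Cracks can cut out levers, so that a vanishing amount of material moves with large amplitude. This material keeps a finite kinetic energy and transports it along $M$.

\medskip
Suppose that $K_j$ concentrates on a compact set $M$ with $|M|=0$. Along a subsequence, $u_j$ converges to the minimiser of
\begin{equation}\label{limfun}
\int_{\Omega\setminus M}\big(\C e(u):e(u)+\lambda|u|^2-2h\cdot u\big)\,dx+Q_\lambda(u),
\end{equation}
where $Q_\lambda$ is a quadratic form that depends only on the jump of $u$. We prove (Theorem~\ref{thm:laws}) that a family $(Q_\lambda)$ arises in this way \emph{if and only if} the forms have a common domain, stable under multiplication by $C^1$ functions, and
\begin{equation}\label{crit}
\sum_{b,c=1}^kQ_{\lambda_b}(v_b,\varphi_{bc}v_c)\ge0
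\end{equation}
for all $k$, all $\lambda_b$, all $v_b$ in the domain, and all admissible $C^1$ matrix functions $\varphi$. Admissible means that on $M$
\begin{equation}\label{adm0}
\sum_{b,c=1}^k\Big[\varphi_{bc}\big(\C E_b:E_c+\lambda_b\,z_b\cdot z_c\big)+\nabla\varphi_{bc}\cdot(\C E_b)z_c\Big]\ge0
\end{equation}
for all vectors $z_b$ and all strains $E_b$ whose stresses $\C E_b$ have a common null vector. The left-hand side of \eqref{adm0} is the integrand that \eqref{crit} would have for a thin plate of the given material. Thus every inequality of this kind that holds for plates holds for all sieves, and there is no other restriction.

In particular, all laws $\int_MB[u]\cdot[u]\,d\mu$ with a non-negative matrix $B(x)$ occur (Example~\ref{ex:cap}). So do laws containing tangential derivatives of the jump, and nonlocal laws. In an isotropic body the jump can propagate along a flat interface like a membrane, at any speed up to the plate velocity and at no greater speed (Corollary~\ref{cor:speed}).

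These statements follow from our main result, Theorem~\ref{main}, in which the cracks may also fill the whole of $\Omega$. It gives a necessary and sufficient condition for any family of displacements and stresses to be a weak limit of solutions of \eqref{pde}. It also characterises the limits for which the displacements converge strongly in $L^2$. Holes that occupy a positive fraction of the volume in the limit are not treated.

\medskip
Elastic microstructures are known to be very flexible in statics. With phases of arbitrary stiffness one obtains every elasticity tensor \cite{MC} and, in dimension three, every closed non-negative quadratic energy vanishing on rigid motions \cite{CS}. For one material and void, Milton, Briane and Harutyunyan \cite{MBH} described part of the set of effective tensors, and Bogdan \cite{Bo} has recently completed the description for an isotropic material. The dynamic responses of networks of point masses and massless springs are characterised in \cite{GMO}. Interface laws for elastic waves crossing a periodically perforated layer are derived in \cite{GLP}. To our knowledge, no characterisation was available when stiffness and inertia come from the same fixed material. It is their ratio that produces the constraint \eqref{adm0}.

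The necessity of the criterion comes from compensated compactness (Section~\ref{sec:nec}). The converse (Section~\ref{sec:suff}) has two parts. By duality, the criterion allows us to balance the energy, up to a small error, by means of fields concentrated on thin plates. We then show that cracks can produce any finite set of inelastic strains on which the given stresses do little work in the flat norm. The main point is that the inertia of the necessary mechanism is controlled by this norm alone.

Some ideas are borrowed. Thin walls containing mechanisms come from \cite{MBH}, and softening one mode at a time is also the scheme of \cite{Bo}. The rigidity of our lattice is that of parallel redrawings of a triangulation \cite{Wh}. Concentrated fields that barely interact are used in \cite{BK} and, as Mikado flows, in \cite{DS}. The exponential weights in Section~\ref{sec:laws} are those of Davies \cite{Dv}.

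\section{Technical tools}

\subsection{Assumptions}
We fix $\Omega$ as above, a symmetric positive definite linear map $\C$ on the space $\Sy$ of symmetric $n\times n$ matrices, and a non-empty compact set $M\subset\overline\Omega$. The case $M=\overline\Omega$ is allowed. On $\Sy$ we use the scalar product $\la E,F\ra:=\C E:F$ and its norm. With $a\odot b:=\frac12(a\otimes b+b\otimes a)$ we have $\la E,a\odot b\ra=a\cdot(\C E)b$. For a unit vector $\nu$, the space
\[
\Sy_\nu:=\{E\in\Sy:(\C E)\nu=0\}\ne\{0\}
\]
is the orthogonal complement of $\{a\odot\nu:a\in\R^n\}$.

For a bounded open set $\omega$, let $V(\omega)$ be the Hilbert space of all $v\in L^2(\omega;\R^n)$ with $e(v)\in L^2(\omega;\Sy)$, with norm $\|v\|_\omega^2:=\int_\omega|e(v)|^2+|v|^2$. By Korn's inequality \cite{OSY}, $V(\omega)\subset H^1_{\rm loc}(\omega;\R^n)$, and $V(\omega)=H^1(\omega;\R^n)$ if $\omega$ is Lipschitz. A pair $(q,f)\in L^2(\omega;\Sy)\times L^2(\omega;\R^n)$ is \emph{balanced in $\omega$} if
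\[
\int_\omega\la q,e(v)\ra=\int_\omega f\cdot v\qquad\text{for all }v\in V(\omega).
\]
For $K$ compact, $\lambda>0$ and $h\in L^2(\Omega;\R^n)$, we denote by $T_K^\lambda h$ the unique $u\in V(\Omega\setminus K)$ such that $(e(u),h-\lambda u)$ is balanced in $\Omega\setminus K$. Both $u$ and $e(u)$ are extended by zero on $K$. We have
\begin{equation}\label{apriori}
\int_{\Omega\setminus K}|e(u)|^2+\lambda|u|^2\le\frac1\lambda\int_{\Omega\setminus K}|h|^2 .
\end{equation}
Hence $(\lambda,h)\mapsto(u,e(u))$ is locally Lipschitz with values in $L^2$, uniformly in $K$.

\begin{dfn}
A \emph{sieve on $M$} is a sequence of compact sets $K_j\subset\Omega$ such that $|K_j|\to0$ and every neighbourhood of $M$ contains $K_j$ for large $j$.
\end{dfn}

\subsection{States and multipliers}
\begin{dfn}
A \emph{state} is a quadruple $(\lambda,h,u,q)$ with $\lambda>0$, $h,u\in L^2(\Omega;\R^n)$ and $q\in L^2(\Omega;\Sy)$. A family of states is \emph{attainable} if there is one sieve $(K_j)$ on $M$ such that, for every state of the family,
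\[
T_{K_j}^\lambda h\wto u\quad\text{and}\quad e(T_{K_j}^\lambda h)\wto q\qquad\text{weakly in }L^2(\Omega).
\]
It is \emph{strongly attainable} if the first convergence can be taken to be strong.
\end{dfn}

Thus $\C q$ is the limit stress. Given states $(\lambda_b,h_b,u_b,q_b)$, $b=1,\dots,k$, and $\varphi\in W^{1,\infty}(\Omega)$, we set
\begin{equation}\label{W}
W_{bc}(\varphi):=\int_\Omega\varphi\big[(h_b-\lambda_bu_b)\cdot u_c-\la q_b,q_c\ra\big]-\la q_b,\nabla\varphi\odot u_c\ra .
\end{equation}
For matrix-valued $\varphi$ we write $W(\varphi):=\sum_{b,c}W_{bc}(\varphi_{bc})$. The distribution $W_{bc}$ is the density of the work done by the $b$-th stress on the crack openings of the $c$-th state.

\begin{dfn}\label{def:adm}
A \emph{plate element} is a family $(E,z)=(E_b,z_b)_{b\le k}$ with $z_b\in\R^n$ and $E_b\in\Sy_\nu$, for a unit vector $\nu$ independent of $b$. A function $\varphi$ with values in $\R^{k\times k}$ is \emph{admissible at $x$}, for $\lambda_1,\dots,\lambda_k$, if
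\[
\mathcal A_\varphi(x;E,z):=\sum_{b,c}\Big[\varphi_{bc}(x)\big(\la E_b,E_c\ra+\lambda_bz_b\cdot z_c\big)+\la E_b,\nabla\varphi_{bc}(x)\odot z_c\ra\Big]\ge0
\]
for all plate elements. It is \emph{positive at $x$} if this holds for the plate elements with $z=0$, that is, if $\varphi(x)+\varphi(x)^T\ge0$.
\end{dfn}

Each of the two conditions confines $(\varphi(x),\nabla\varphi(x))$ to a closed convex cone having $(I,0)$ in its interior. We consider the following properties of a family of states.
\begin{itemize}
\item[(A)] For every state, $(q,h-\lambda u)$ is balanced in $\Omega$.
\item[(B)] For every state, $e(u)=q$ in $\Omega\setminus M$ in the sense of distributions.
\item[(C)] For every finite list of states, $W(\varphi)\ge0$ for all $\varphi\in C^1(\R^n;\R^{k\times k})$ that are admissible at every point of $M$.
\item[(C$'$)] The same inequality holds for all such $\varphi$ that are positive at every point of $M$.
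\end{itemize}
Clearly (C$'$) implies (C). If (A) and (B) hold, the test function $\varphi u_c$ shows that
\begin{equation}\label{supp}
W_{bc}(\varphi)=0\quad\text{if $\varphi\in W^{1,\infty}(\Omega)$ vanishes near $M$.}
\end{equation}

\subsection{The flat norm and compensated compactness}
For a bounded open set $U$ and $(r,F)\in L^1(U)\times L^1(U;\R^n)$ we set
\[
\|(r,F)\|_{\flat,U}:=\sup\Big\{\int_Ur\varphi+F\cdot\nabla\varphi:\ \varphi\in W^{1,\infty}(U),\ |\varphi|\le1,\ |\nabla\varphi|\le1\Big\},
\]
and $\|r\|_{\flat,U}:=\|(r,0)\|_{\flat,U}$. The annihilator in $L^\infty$ of
\[
\mathcal N(U):=\{(\dv\zeta,\zeta):\zeta\in C_c^\infty(U;\R^n)\}
\]
consists of the pairs $(\varphi,\nabla\varphi)$ with $\varphi\in W^{1,\infty}(U)$. By the Hahn--Banach theorem,
\begin{equation}\label{dual}
\|(r,F)\|_{\flat,U}=\inf_{\zeta\in C_c^\infty(U;\R^n)}\int_U|r-\dv\zeta|+|F-\zeta| .
\end{equation}
If open sets $U_i$ increase to $U$, the Ascoli--Arzel\`a theorem and dominated convergence give
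\begin{equation}\label{exh}
\limsup_{i\to\infty}\|r\|_{\flat,U_i}\le\|r\|_{\flat,U}.
\end{equation}

We shall use the following case of the localisation principle for H-measures \cite{Ta,Ge}.

\begin{teo}\label{cc}
Let $E_j=(E_{b,j})_{b\le k}$ and $z_j=(z_{b,j})_{b\le k}$ be supported in a fixed compact set and tend to zero weakly in $L^2(\R^n)$, and strongly outside every neighbourhood of $M$. Assume that each sequence $\dv\C E_{b,j}$ is bounded in $L^2(\R^n)$. Let $\mathcal A(x;\cdot)$ be a quadratic form with continuous coefficients, non-negative on plate elements for every $x\in M$. Then $\liminf_j\int\mathcal A(x;E_j,z_j)\,dx\ge0$.
\end{teo}

Indeed, the H-measure of $(E_j,z_j)$ is carried by $M\times S^{n-1}$, and at $(x,\nu)$ its range lies in the complexification of $\Sy_\nu^k\times(\R^n)^k$.

\section{Compactness and necessary conditions}\label{sec:nec}

\begin{prop}\label{prop:nec}
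Every sieve has a subsequence along which $T^\lambda_{K_j}h$ and $e(T^\lambda_{K_j}h)$ converge weakly in $L^2(\Omega)$ for all $\lambda$ and $h$. Every attainable family satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}. Every strongly attainable family also satisfies {\rm(C$'$)}.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{apriori}, the uniform Lipschitz dependence on $(\lambda,h)$, and a diagonal argument.

Consider $k$ states of an attainable family, and put $u_{b,j}:=T^{\lambda_b}_{K_j}h_b$ and $q_{b,j}:=e(u_{b,j})$. The pair $(q_{b,j},1_{\Omega\setminus K_j}h_b-\lambda_bu_{b,j})$ is balanced in $\Omega$. Since $|K_j|\to0$, this gives (A). It also shows that $\dv\C q_{b,j}$ is bounded in $L^2(\R^n)$, if all fields are extended by zero. Property (B) is immediate.

Let $\varphi\in C^1(\R^n;\R^{k\times k})$. We test the $b$-th equation with $\varphi_{bc}u_{c,j}$ and sum, obtaining
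\[
\int_\Omega\mathcal A_\varphi\big(x;(q_{b,j})_b,(u_{b,j})_b\big)\,dx=\sum_{b,c}\int_\Omega\varphi_{bc}\,h_b\cdot u_{c,j}.
\]
Put $E_{b,j}:=q_{b,j}-q_b$ and $z_{b,j}:=u_{b,j}-u_b$. By weak convergence,
\begin{equation}\label{defect}
W(\varphi)=\lim_{j\to\infty}\int_\Omega\mathcal A_\varphi(x;E_j,z_j)\,dx .
\end{equation}
If $\theta\in C^1(\R^n)$ vanishes near $M$, then $\theta u_{b,j}$ is bounded in $H^1(\Omega;\R^n)$ for large $j$. Hence $z_j\to0$ strongly outside every neighbourhood of $M$. By \eqref{supp} and \eqref{defect} with $\varphi=\theta^2I$, the same is true of $E_j$. Now (C) follows from Theorem~\ref{cc}. If $z_j\to0$ strongly in $L^2(\Omega)$, then \eqref{defect} holds with $z_j$ replaced by $0$, and (C$'$) follows.
\end{proof}

\section{Approximation of limit states}\label{sec:suff}

In this section we prove the converse of Proposition~\ref{prop:nec}. The letter $C$ denotes constants that depend only on $n$, $\C$ and the number $k$ of states.

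\subsection{A lattice mechanism}
The next lemma turns a region $S$ into a mechanism with one internal degree of freedom, whose amplitude is a field $\tau$. When $\tau=1$, the mechanism reproduces a prescribed displacement $G$ on $\partial S$ at almost no elastic cost. Both the inertia of $\tau$ and the resistance to its variations are of order $R^2$, where $R$ is a weight that we are free to choose.

\begin{lm}\label{lattice}
Let $S$ be a bounded open set with $C^\infty$ boundary, let $G\in C^\infty(\R^n;\R^n)$, let $R\in C^\infty(\R^n)$ be positive, and let $\delta>0$. There is a compact set $K\subset S$ with the following properties.
\begin{enumerate}[\rm(a)]
\item There is $\Phi\in V(S\setminus K)$ with $\Phi=G$ near $\partial S$, $|\Phi-G|\le CR$, and $\|e(\Phi)\|_{L^2(S\setminus K)}\le\delta$.
\item For every $v\in V(S\setminus K)$ there are $w\in V(S)$ and $\tau\in H^1(S)$ such that $w=v$ near $\partial S$ and
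\[
\int_S|e(w)-\tau e(G)|^2+|w|^2+R^2\big(\tau^2+|\nabla\tau|^2\big)\le C\|v\|^2_{S\setminus K}.
\]
\item For every $\varphi\in W^{1,\infty}(S\setminus K)$ with $|\varphi|,|\nabla\varphi|\le1$ there is $\tilde\varphi\in W^{1,\infty}(S)$ with $\tilde\varphi=\varphi$ near $\partial S$ and $|\tilde\varphi|,|\nabla\tilde\varphi|\le C$.
\end{enumerate}
The constant $C$ does not depend on $S$, $G$, $R$ or $\delta$.
\end{lm}

\begin{proof}
We use a mesh size $\ep>0$, small in terms of $S,G,R,\delta$, and a second parameter $s>0$, chosen after $\ep$. Constants denoted by $C_*$ may depend on $S,G,R$, but not on $\ep$ or $s$. The symbol $O(\cdot)$ refers to constants $C$. Let $\mathsf d(x):=\dist(x,\R^n\setminus S)$.

\smallskip\noindent\emph{Step 1. The set $K$.}
Take the Freudenthal triangulation of $\R^n$ with vertex set $\ep\mathbb Z^n$, and let $\zeta_\alpha$ be the hat function of the vertex $\alpha$. Two vertices are adjacent when they differ by $\pm\ep$ times a non-zero element of $\{0,1\}^n$. The edge $\alpha\beta$ has midpoint $x_{\alpha\beta}$ and direction $\nu_{\alpha\beta}:=(\beta-\alpha)/|\beta-\alpha|$. A vertex is \emph{active} if $\mathsf d(\alpha)>12n\ep$, and an edge is active if it has an active endpoint. All other vertices and edges are \emph{passive}.

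Fix $2^n$ points of the unit ball, indexed by the classes of $\mathbb Z^n$ modulo $2$. We require that, together with the origin, they form $2^n+1$ distinct points, of which no three are collinear and no two lie on a line parallel to an edge. For active $\alpha$ let $\xi_\alpha$ be the point indexed by the class of $\alpha/\ep$. For passive $\alpha$ let $\xi_\alpha:=0$. Put
\[
y_\alpha:=G(\alpha)+R(\alpha)\xi_\alpha,\qquad d_{\alpha\beta}:=y_\beta-y_\alpha .
\]
Adjacent vertices lie in different classes, and $|d_{\alpha\beta}-R(\alpha)(\xi_\beta-\xi_\alpha)|\le C_*\ep$. Hence there is $c_0=c_0(n)>0$ such that, for small $\ep$:
\begin{itemize}
\item on active edges, $c_0R(\alpha)\le|d_{\alpha\beta}|\le3R(\alpha)$, and the sine of the angle between $d_{\alpha\beta}$ and $\nu_{\alpha\beta}$ is at least $2c_0$;
\item in a triangle $\alpha\beta\gamma$ with at least two active vertices, the sine of the angle between $d_{\alpha\beta}$ and $d_{\alpha\gamma}$ is at least $c_0$.
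\end{itemize}

Choose $\varrho=\varrho(n)>0$ so small that the $4\varrho\ep$-neighbourhood of each segment $[\alpha,x_{\alpha\beta}]$ lies in the open star of $\alpha$, and $x_{\alpha\beta}$ has distance more than $8\varrho\ep$ from all other edges. Let $\ell:=c_0\varrho/8$, and let $N$ be the open $\varrho\ep$-neighbourhood of the union of all edges. The \emph{joint} of an edge is the short cylinder
\[
J_{\alpha\beta}:=\{x:\ \dist(x,[\alpha,\beta])\le\varrho\ep,\ |(x-x_{\alpha\beta})\cdot\nu_{\alpha\beta}|\le\ell\ep\}.
\]
Removing all joints from $N$ leaves one \emph{block} $B_\alpha$ around each vertex. The blocks are translates of $\ep$ times a fixed domain, which is star-shaped with respect to a ball. Let $Z$ be the union of the closed simplices having an active vertex, and define
\[
K:=(Z\setminus N)\ \cup\bigcup_{\alpha\beta\ \rm active}\{x\in J_{\alpha\beta}:\ x\cdot d_{\alpha\beta}\in s\mathbb Z\}.
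\]
So inside $Z$ only blocks and joints remain, and each active joint is sliced into thin sheets orthogonal to $d_{\alpha\beta}$. Note that $K\subset\{\mathsf d\ge11n\ep\}$, and that active blocks and joints lie in the interior of $Z$.

\smallskip\noindent\emph{Step 2. Proof of {\rm(a)}.}
Put $\Phi:=y_\alpha$ on active blocks, and $\Phi:=G$ outside $Z$ and on passive joints. On a passive block put $\Phi:=G+\theta_0(G(\alpha)-G)$. Here $\theta_0$ is a cut-off function with $|\nabla\theta_0|\le C/\ep$, equal to $1$ within $2\varrho\ep$ of the midpoints of active edges and to $0$ beyond $3\varrho\ep$. On all these sets $|e(\Phi)|\le C_*$, and $e(\Phi)=0$ outside a set of measure at most $C_*\ep$.

Let $\vartheta$ be a smooth function increasing from $0$ to $1$, with $\vartheta'$ compactly supported in $(-\ell\ep,\ell\ep)$. On an active joint write $d=d_{\alpha\beta}$, $\nu=\nu_{\alpha\beta}$, $t=(x-x_{\alpha\beta})\cdot\nu$, and put
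\[
\Phi(x):=y_\alpha+\vartheta(t)\,d-s\,\{x\cdot d/s\}\,\vartheta'(t)\,\nu ,
\]
where $\{\cdot\}$ is the fractional part. This matches the values on the two blocks. On each sheet
\[
\nabla\Phi=\vartheta'(t)\,(d\otimes\nu-\nu\otimes d)-s\,\{x\cdot d/s\}\,\vartheta''(t)\,\nu\otimes\nu ,
\]
so $|e(\Phi)|\le Cs\|\vartheta''\|_\infty$. Property (a) follows if first $\ep$ and then $s$ are small. The remaining estimates are uniform in $s$.

\smallskip\noindent\emph{Step 3. A joint can only slide along $d$.}
Let $v\in V(S\setminus K)$. For $\mathsf d(\beta)\ge3n\ep$, let $r_\beta$ be the projection of $v$ in $L^2(B_\beta)$ onto the infinitesimal rigid motions. By Korn's inequality,
\begin{equation}\label{korn}
\|v-r_\beta\|_{L^2(B_\beta)}\le C\ep\|e(v)\|_{L^2(B_\beta)} .
\end{equation}
Let $L=L(n)\ge12n$ be a constant, large enough for the paths of Step~4. For each vertex $\alpha$ put
\[
\mathcal E_\alpha^2:=\ep^{-n}\int_{B(\alpha,L\ep)\cap S\setminus K}|e(v)|^2,\qquad
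\mathcal M_\alpha^2:=\ep^{-n}\int_{B(\alpha,L\ep)\cap S\setminus K}|v|^2 .
\]
For an active edge $\beta\gamma$ define the slip
\[
t_{\beta\gamma}:=(r_\gamma-r_\beta)(x_{\beta\gamma})\cdot d_{\beta\gamma}/|d_{\beta\gamma}|^2 ,
\]
which does not depend on the orientation of the edge. For a passive edge put $t_{\beta\gamma}:=0$. We claim that, if $r_\beta,r_\gamma$ are defined and $B_\beta\cup J_{\beta\gamma}\cup B_\gamma\subset B(\alpha,L\ep)$, then
\begin{equation}\label{slip}
r_\gamma-r_\beta=t_{\beta\gamma}d_{\beta\gamma}+O(\ep\mathcal E_\alpha)\quad\text{on }B(\alpha,L\ep),\qquad R(\alpha)|t_{\beta\gamma}|\le C\mathcal M_\alpha .
\end{equation}
The second estimate is clear. To prove the first one for an active edge, drop the indices from $d$ and $\nu$. Let $a$ be a unit vector with $a\cdot d=0$ and $a\cdot\nu\ge c_0$. For $x\in B(x_{\beta\gamma},\ell\ep)$, the segment with endpoints $x^\pm:=x\pm\frac12\varrho\ep a$ lies in $N$ and joins $B_\beta$ to $B_\gamma$. It is parallel to the sheets, so it avoids $K$ for almost every $x$. Therefore
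\[
a\cdot v(x^+)-a\cdot v(x^-)=\int_{[x^-,x^+]}a\cdot e(v)a\,d\mathscr H^1\qquad\text{for a.e. }x .
\]
For a rigid motion $r$, the function $a\cdot r$ is constant along the segment. Integrating in $x$ and using \eqref{korn}, we get
\[
\|a\cdot(r_\gamma-r_\beta)\|_{L^2(B(x_{\beta\gamma},\ell\ep))}\le C\ep^{1+n/2}\mathcal E_\alpha .
\]
We may take for $a$ the unit vector $a_0\in d^\perp$ closest to $\nu$, and also $(a_0+a')/\sqrt2$ for any unit vector $a'$ orthogonal to $a_0$ and $d$. Write $r_\gamma-r_\beta=c+A(x-x_{\beta\gamma})$ with $A$ skew-symmetric, and let $P$ be the orthogonal projection onto $d^\perp$. It follows that $|Pc|+\ep|PA|\le C\ep\mathcal E_\alpha$. Since $A$ is skew-symmetric and $I-P$ has rank one, $|A|\le C|PA|$. This proves \eqref{slip}. For a passive edge the same argument applies to every unit vector $a$ with $a\cdot\nu\ge c_0$, and gives \eqref{slip} with $t_{\beta\gamma}=0$.

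\smallskip\noindent\emph{Step 4. The field $\tau$.}
Add the relations \eqref{slip} around a triangle $\beta\gamma\gamma'$ near $\alpha$, with $\beta$ active. Suppose first that $\gamma$ or $\gamma'$ is active too. Since $d_{\beta\gamma}+d_{\gamma\gamma'}+d_{\gamma'\beta}=0$, we find
\[
(t_{\beta\gamma}-t_{\gamma\gamma'})\,d_{\beta\gamma}-(t_{\beta\gamma'}-t_{\gamma\gamma'})\,d_{\beta\gamma'}=O(\ep\mathcal E_\alpha).
\]
The two vectors are uniformly independent, so $R(\alpha)|t_{\beta\gamma}-t_{\beta\gamma'}|\le C\ep\mathcal E_\alpha$. If $\gamma$ and $\gamma'$ are both passive, we find instead $t_{\beta\gamma}d_{\beta\gamma}-t_{\beta\gamma'}d_{\beta\gamma'}=O(\ep\mathcal E_\alpha)$, with $|d_{\beta\gamma}-d_{\beta\gamma'}|\le C_*\ep$. In both cases
\begin{equation}\label{tri}
R(\alpha)|t_{\beta\gamma}-t_{\beta\gamma'}|\le C\ep\mathcal E_\alpha+C_*\ep\,\iota_\alpha|t_{\beta\gamma}|,
\end{equation}
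where $\iota_\alpha:=1$ if $\mathsf d(\alpha)\le2L\ep$ and $\iota_\alpha:=0$ otherwise.

For each active vertex $\alpha$, let $\tau_\alpha$ be the slip of one of its edges. For each passive vertex whose star meets $S$, let $\tau_\alpha$ be the value at a nearest active vertex, which lies within $O(\ep)$. Put $\tau:=\sum\tau_\alpha\zeta_\alpha$ on $S$.

Two active vertices at distance $O(\ep)$ are joined by a path of $O(1)$ active vertices. Indeed, $\partial S$ is smooth and $\ep$ is small, so we can first move both vertices inwards, along the coordinate direction closest to the inner normal, and then join them directly. Moreover, any two edges at a vertex are connected by a chain of triangles at that vertex, because $n\ge2$. We iterate \eqref{tri} along these chains. For small $\ep$, all slips encountered are bounded by $2|\tau_\alpha|+C_*\ep\mathcal E_\alpha$. Thus, with $\mathcal D_\alpha:=\mathcal E_\alpha+C_*\iota_\alpha|\tau_\alpha|$,
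\begin{equation}\label{coh}
R(\alpha)|\tau_\beta-\tau_\alpha|\le C\ep\mathcal D_\alpha,\qquad R(\alpha)|t_{\alpha\beta}-\tau_\alpha|\le C\ep\mathcal D_\alpha ,
\end{equation}
for adjacent vertices and for active edges respectively. By \eqref{slip} and \eqref{coh},
\begin{equation}\label{tauest}
\int_SR^2\tau^2\le C\|v\|_{S\setminus K}^2,\qquad\int_SR^2|\nabla\tau|^2\le C\ep^n\sum_\alpha\mathcal D_\alpha^2 .
\end{equation}
The standard estimate on a boundary layer gives
\begin{equation}\label{layer}
\ep^n\sum_\alpha\iota_\alpha\tau_\alpha^2\le C\int_{S\cap\{\mathsf d<C\ep\}}\tau^2\le C_*\ep\|\tau\|^2_{H^1(S)} .
\end{equation}
We insert \eqref{tauest} into \eqref{layer}, recall that $R\ge1/C_*$ on $S$, and absorb the small term. For small $\ep$ this yields
\begin{equation}\label{Dest}
\ep^n\sum_\alpha\mathcal D_\alpha^2\le C\|v\|^2_{S\setminus K},\qquad\int_{S\cap\{\mathsf d<C\ep\}}\tau^2\le C_*\ep\|v\|^2_{S\setminus K}.
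\end{equation}
In particular $\tau$ satisfies the bound required in (b).

\smallskip\noindent\emph{Step 5. The field $w$.}
Put $\tilde r_\alpha:=r_\alpha-\tau_\alpha R(\alpha)\xi_\alpha$, again a rigid motion. By \eqref{slip} and \eqref{coh}, near every edge we have
\[
\tilde r_\beta-\tilde r_\alpha=\tau_\alpha\big(G(\beta)-G(\alpha)\big)+O(\ep\mathcal D_\alpha).
\]
For a passive edge this holds because $\iota_\alpha=1$, so that the first term on the right is itself $O(\ep\mathcal D_\alpha)$. Let $w_0:=\sum\zeta_\alpha\tilde r_\alpha$ on $\{\mathsf d\ge4n\ep\}$. On a simplex with vertex $\alpha$ we have $|w_0|\le C\mathcal M_\alpha$ and $e(w_0)=\sum_\beta\nabla\zeta_\beta\odot(\tilde r_\beta-\tilde r_\alpha)$. The gradient of the piecewise affine interpolant of $G$ differs from $\nabla G$ by at most $C_*\ep$. Hence
\[
|e(w_0)-\tau e(G)|\le C\mathcal D_\alpha+C_*\ep\big(|\tau_\alpha|+\mathcal D_\alpha\big).
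\]
Let $\theta$ be a cut-off function, equal to $0$ on $\{\mathsf d\le4n\ep\}$ and to $1$ on $\{\mathsf d\ge8n\ep\}$, with $|\nabla\theta|\le C/\ep$. Define $w:=\theta w_0+(1-\theta)v$. If a simplex meets $\{4n\ep\le\mathsf d\le8n\ep\}$, each of its vertices $\alpha$ is passive, and $B(\alpha,\sqrt n\,\ep)\subset S\setminus K$. Korn's inequality on this ball gives
\[
\|v-\tilde r_\alpha\|_{L^2(B(\alpha,\sqrt n\,\ep))}\le C\ep^{1+n/2}\mathcal E_\alpha ,
\]
which controls $\nabla\theta\odot(w_0-v)$. On $\{\theta\ne1\}$ the term $\tau e(G)$ is controlled by the second estimate in \eqref{Dest}. Summing over the simplices and using \eqref{Dest}, we obtain (b) for small $\ep$.

\smallskip\noindent\emph{Step 6. Proof of {\rm(c)}.}
Adjacent vertices with $\mathsf d\ge3n\ep$ are joined in $S\setminus K$ by a path of length $O(\ep)$, which crosses the joint along one of the segments of Step~3. Hence $|\varphi(\alpha)-\varphi(\beta)|\le C\ep$, and we can take $\tilde\varphi:=\theta\sum\varphi(\alpha)\zeta_\alpha+(1-\theta)\varphi$.
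\end{proof}

\subsection{Cracks with prescribed openings}
We now place the mechanism in the gaps between many small balls of intact material. The weight $R$ is adapted to the flux of energy that the mechanism has to carry.

\begin{lm}\label{one}
Let $U\subset\omega$ be non-empty bounded open sets and let $0<\delta<1$. For $b,c=1,\dots,k$, let $(\sigma_b,f_b)$ be balanced in $\omega$, let $p_c\in L^2(\omega;\Sy)$ vanish outside $U$, and assume that
\begin{equation}\label{flat}
\|\la\sigma_b,p_c\ra\|_{\flat,U}<\delta^2\qquad\text{for all }b,c .
\end{equation}
Let $p$ be one of the fields $p_c$. Then there are a compact set $K\subset U$ with $|K|<\delta$, a field $\Psi\in V(\omega\setminus K)$, and pairs $(\sigma_b',f_b')$ balanced in $\omega\setminus K$, such that
\[
\|\Psi\|+\|e(\Psi)-p\|+\|\sigma_b'-\sigma_b\|+\|f_b'-f_b\|\le C\delta,\qquad\|\la\sigma_b',p_c\ra\|_{\flat,U\setminus K}\le C\delta^2
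\]
for all $b,c$. The norms in the first inequality are those of $L^2(\omega\setminus K)$.
\end{lm}

\begin{proof}
By \eqref{exh} there is a smooth open set $U'\subset\subset U$ with $\|p\|_{L^2(U\setminus U')}<\delta$ and $\|\la\sigma_b,p\ra\|_{\flat,U'}<\delta^2$ for all $b$. Let $\delta_1\in(0,\delta)$ be small in terms of all the data.

By Vitali's covering theorem there are a finite union $A\subset U'$ of disjoint closed balls and a function $G\in C_c^\infty(U';\R^n)$ with the following properties. First,
\[
\|G\|_\infty<\delta_1,\qquad\|e(G)-p\|_{L^2(A)}<\delta_1 .
\]
Second, the smooth open set $S:=U'\setminus A$ has measure less than $\delta_1$, and all the fields $\sigma_b,f_b,p_c$ have norm less than $\delta_1$ in $L^2(S)$. Indeed, we approximate $p$ by a continuous $\tilde p$, take balls of small radius, and set $G(x):=\tilde p(x_i)(x-x_i)$ on the ball with centre $x_i$. We then cut off in slightly larger disjoint balls.

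\smallskip\noindent\emph{Choice of $R$.}
Let $L_b(\tau):=\int_S\tau\la\sigma_b,e(G)\ra$. Suppose that $\tau\in W^{1,\infty}(S)$ and $|\tau|,|\nabla\tau|\le1$. On each sphere of $\partial A$ the function $\tau$ has Lipschitz constant at most $\pi/2$. So it extends to $U'$ with $|\tau|\le1$ and $|\nabla\tau|\le\pi/2$. Testing the balance of $(\sigma_b,f_b)$ with $\tau G$, we get
\[
L_b(\tau)=-\int_A\tau\la\sigma_b,e(G)\ra+\int_{U'}\tau f_b\cdot G-\la\sigma_b,\nabla\tau\odot G\ra .
\]
The right-hand side differs from $-\int_{U'}\tau\la\sigma_b,p\ra$ by a quantity that tends to zero with $\delta_1$, uniformly in $\tau$. Hence $|L_b(\tau)|\le2\delta^2$ for small $\delta_1$. By \eqref{dual} there are $r_b\in L^2(S)$ and $F_b\in C_c^\infty(S;\R^n)$ such that
\[
L_b(\tau)=\int_Sr_b\tau+F_b\cdot\nabla\tau\quad\text{for all }\tau\in H^1(S),\qquad\int_S|r_b|+|F_b|\le3\delta^2 .
\]
Put $\gamma:=\sum_b(|r_b|+|F_b|)\in L^2(S)$ and $R^2:=\gamma_1+\delta^2/|S|$, where $\gamma_1\ge0$ is smooth and close to $\gamma$ in $L^2(S)$. Since $\gamma^2/R^2\le2\gamma_1+2|S|\delta^{-2}(\gamma-\gamma_1)^2$, we can arrange that $\int_SR^2+\gamma^2/R^2\le C\delta^2$. Consequently
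\begin{equation}\label{Lb}
|L_b(\tau)|\le C\delta\Big(\int_SR^2(\tau^2+|\nabla\tau|^2)\Big)^{1/2}\qquad\text{for all }\tau\in H^1(S).
\end{equation}

\smallskip\noindent\emph{The displacement.}
Let $K$ and $\Phi$ be given by Lemma~\ref{lattice}. Define $\Psi:=\Phi$ in $S\setminus K$, $\Psi:=G$ in $A$, and $\Psi:=0$ outside $U'$. The bounds on $\Psi$ follow from part (a) of that lemma and from $\int_SR^2\le C\delta^2$.

\smallskip\noindent\emph{The stresses.}
For $v\in V(S\setminus K)$ take any $w\in V(S)$ equal to $v$ near $\partial S$, and set
\[
\Lambda_b(v):=\int_{S\setminus K}\big(\la\sigma_b,e(v)\ra-f_b\cdot v\big)-\int_S\big(\la\sigma_b,e(w)\ra-f_b\cdot w\big).
\]
Since $(\sigma_b,f_b)$ is balanced, the value does not depend on $w$, so $\Lambda_b$ is linear. With $w$ and $\tau$ as in Lemma~\ref{lattice}(b), we have
\[
|\Lambda_b(v)|\le C\delta_1\|v\|_{S\setminus K}+|L_b(\tau)|\le C\delta\|v\|_{S\setminus K}
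\]
by \eqref{Lb}. Let $w_b\in V(S\setminus K)$ be the Riesz representative of $\Lambda_b$, so that $\|w_b\|_{S\setminus K}\le C\delta$.

If $v\in V(\omega\setminus K)$, the function equal to $w$ in $S$ and to $v$ elsewhere belongs to $V(\omega)$. Using it as a test function, we find
\[
\int_{\omega\setminus K}\la\sigma_b,e(v)\ra-f_b\cdot v=\Lambda_b(v|_{S\setminus K}).
\]
Hence the pair $\sigma_b':=\sigma_b-1_Se(w_b)$, $f_b':=f_b+1_Sw_b$ is balanced in $\omega\setminus K$.

\smallskip\noindent\emph{The flat norm.}
Let $\varphi\in W^{1,\infty}(U\setminus K)$ with $|\varphi|,|\nabla\varphi|\le1$. By Lemma~\ref{lattice}(c) there is $\tilde\varphi\in W^{1,\infty}(U)$, equal to $\varphi$ outside $S$, with $|\tilde\varphi|,|\nabla\tilde\varphi|\le C$. The stresses have been modified only in $S$, where $p_c$ has norm less than $\delta_1$. Therefore
\[
\int_{U\setminus K}\varphi\la\sigma_b',p_c\ra\le\int_U\tilde\varphi\la\sigma_b,p_c\ra+C\delta\delta_1\le C\delta^2 .\qedhere
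\]
\end{proof}

\begin{prop}\label{many}
Under the assumptions of Lemma~\ref{one}, with $\delta$ small in terms of $n,\C,k$, there are a compact set $K\subset U$ with $|K|\le C\delta$, fields $\Psi_b\in V(\omega\setminus K)$, and pairs $(\sigma_b',f_b')$ balanced in $\omega\setminus K$, such that in $L^2(\omega\setminus K)$
\[
\|\Psi_b\|+\|e(\Psi_b)-p_b\|+\|\sigma_b'-\sigma_b\|+\|f_b'-f_b\|\le C\delta\qquad(b=1,\dots,k).
\]
The set $\partial K$ lies in a finite union of hyperplanes, spheres and cylinders.
\end{prop}

\begin{proof}
Apply Lemma~\ref{one} with $p=p_1$, and call the resulting set $K^1$. The hypotheses of the lemma hold again for $U\setminus K^1$, $\omega\setminus K^1$ and the new pairs, with $C\delta$ in place of $\delta$. Apply it with $p=p_2$, and continue in this way. After $k$ steps take $K:=K^1\cup\dots\cup K^k$, and restrict all fields to $\omega\setminus K$. The last assertion is clear from the definition of $K$ in Lemma~\ref{lattice}.
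\end{proof}

It is essential that the constant does not depend on the size of the fields $p_c$, which will be very large.

\subsection{The density theorem}
We fix $k$ states satisfying (A), (B) and (C). For $\delta>0$ we put $U:=\{x\in\Omega:\dist(x,M)<\delta\}$. Let $\chi\in C_c^\infty(\{\dist(\cdot,M)<\delta\})$ be equal to $1$ near $M$. For $\varphi\in W^{1,\infty}(U)$, formula \eqref{W} has the form
\[
W_{bc}(\chi\varphi)=\int_Ur_{bc}\varphi+F_{bc}\cdot\nabla\varphi ,\qquad r_{bc},F_{bc}\in L^1(U).
\]
A \emph{plate term} is a matrix of pairs
\begin{equation}\label{plate}
a^2\Big(\la E_b,E_c\ra+\lambda_bz_b\cdot z_c\,,\ (\C E_b)z_c\Big)_{b,c},
\end{equation}
where $a\in C_c^\infty(U)$ and $(E,z)$ is a plate element.

\begin{lm}\label{HB}
The matrix $(r_{bc},F_{bc})$ is a limit, entry by entry in $\|\cdot\|_{\flat,U}$, of finite sums of plate terms. If {\rm(C$'$)} holds, terms with $z=0$ suffice.
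\end{lm}

\begin{proof}
Suppose not. By \eqref{dual}, the matrix lies outside the $L^1$-closure of the convex cone generated by the plate terms and by $\mathcal N(U)^{k\times k}$. A separating functional is a function $\varphi\in W^{1,\infty}(U;\R^{k\times k})$ with $W(\chi\varphi)<0$ and $\int_Ua^2\mathcal A_\varphi(x;E,z)\,dx\ge0$ for all $a$ and all plate elements. Using a countable dense set of plate elements, we see that $\varphi$ is admissible almost everywhere in $U$.

Since $\Omega$ is Lipschitz, there is $X\in C_c^\infty(\R^n;\R^n)$ such that the closed ball with centre $x+tX(x)$ and radius $t$ lies in $\Omega$, for all $x\in\overline\Omega$ and all small $t>0$. Let $\rho$ be a mollifier supported in the unit ball. Near $\overline\Omega\cap\operatorname{supp}\chi$ define the smooth function
\[
\varphi_t(x):=\int\varphi\big(x+tX(x)+ty\big)\rho(y)\,dy .
\]
Up to an error of order $t$, the pair $(\varphi_t(x),\nabla\varphi_t(x))$ is an average of values of $(\varphi,\nabla\varphi)$. The cone of admissible values is closed and convex, and has $(I,0)$ in its interior. Hence $\varphi_t+c\,tI$ is admissible on $M$ for a suitable constant $c$. By (C), $W(\chi(\varphi_t+c\,tI))\ge0$. As $t\to0$, the functions $\chi\varphi_t$ and their gradients converge weakly$^*$ in $L^\infty(\Omega)$ to $\chi\varphi$ and its gradient. So $W(\chi\varphi)\ge0$, a contradiction.

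Under (C$'$) the proof is the same, with ``positive'' in place of ``admissible''.
\end{proof}

\begin{lm}\label{fields}
There are $g_b\in H^1(\Omega;\R^n)$ and pairs $(\sigma_b,f_b)$ balanced in $\Omega$ such that the fields $p_c:=e(g_c)-\sigma_c$ vanish outside $U$, condition \eqref{flat} holds, and
\begin{equation}\label{close}
\|f_b-h_b+\lambda_bg_b\|_{L^2(\Omega)}+\|g_b-u_b\|_{L^1(\Omega)}+\|\sigma_b-q_b\|_{L^1(\Omega)}<\delta .
\end{equation}
If {\rm(C$'$)} holds, we can also require $\|g_b-u_b\|_{L^2(\Omega)}<\delta$.
\end{lm}

\begin{proof}
We begin with $\sigma_b:=q_b$, $f_b:=h_b-\lambda_bu_b$ and $g_b:=(1-\chi_0)u_b+\chi_0u_b'$. Here $u_b'$ is a smooth approximation of $u_b$ in $L^2$, and $\chi_0$ is a smooth cut-off function, equal to $1$ near $M$ and supported in the interior of $\{\chi=1\}$. By (B), $g_b\in V(\Omega)=H^1(\Omega;\R^n)$, and $p_b$ vanishes outside $\{\chi=1\}$. For $\varphi\in W^{1,\infty}(U)$ we test (A) with $\chi\varphi g_c$ and get
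\[
\int_U\varphi\la\sigma_b,p_c\ra=W_{bc}(\chi\varphi)+\int_U\varphi f_b\cdot(g_c-u_c)-\la q_b,\nabla\varphi\odot(g_c-u_c)\ra .
\]
Thus $(\la\sigma_b,p_c\ra,0)$ is as close to $(r_{bc},F_{bc})$ in $\|\cdot\|_{\flat,U}$ as we wish, and the left-hand side of \eqref{close} is as small as we wish.

By Lemma~\ref{HB}, it remains to show the following. Given any such fields $(g_b,\sigma_b,f_b)$ and one plate term \eqref{plate}, we can modify the fields inside $U$ so that the plate term is subtracted from $(\la\sigma_b,p_c\ra,0)$, up to an arbitrarily small error in $\|\cdot\|_{\flat,U}$, while the left-hand side of \eqref{close} changes arbitrarily little. We then treat the finitely many plate terms one after another.

Let $\nu$ be a unit vector with $E_b\in\Sy_\nu$ for all $b$. For small $\ep>0$ take a smooth $1$-periodic function $\psi$, supported in $[0,\ep]+\mathbb Z$, with $\int_0^1\psi=0$ and $\int_0^1\psi^2=1$. Let $\bar\psi$ be its primitive vanishing at $0$, so that $|\bar\psi|\le1$. Put $\psi_\ep(x):=\psi(x\cdot\nu/\ep)$ and $\bar\psi_\ep(x):=\bar\psi(x\cdot\nu/\ep)$. The map $E\mapsto(\C E)\nu$ is onto $\R^n$, so there are $\Theta_b\in C_c^\infty(U;\Sy)$ with
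\[
(\C\Theta_b)\nu=\lambda_ba\,z_b-(\C E_b)\nabla a .
\]
We add to $g_b$, $\sigma_b$, $f_b$ the fields
\[
\hat g_b:=a\psi_\ep z_b,\qquad\hat\sigma_b:=a\psi_\ep E_b+\ep\bar\psi_\ep\Theta_b,\qquad\hat f_b:=-\dv\C\hat\sigma_b=-\lambda_b\hat g_b-\ep\bar\psi_\ep\dv\C\Theta_b .
\]
The last equality uses $(\C E_b)\nu=0$. The new pairs are balanced in $\Omega$.

The functions $\psi_\ep$ are bounded in $L^2(\Omega)$, and the measure of their supports in $\Omega$ tends to zero. Hence the product of $\hat g_b$, $\hat\sigma_b$ or $\hat f_b$ with any fixed $L^2$ function tends to zero in $L^1$. In particular, the change in \eqref{close} tends to zero with $\ep$.

Let $\varphi\in W^{1,\infty}(U)$ with $|\varphi|,|\nabla\varphi|\le1$. In what follows $o(1)$ is uniform in $\varphi$ as $\ep\to0$. The change in $\int_U\varphi\la\sigma_b,p_c\ra$ is
\[
\int_U\varphi\la\sigma_b+\hat\sigma_b,e(\hat g_c)\ra-\int_U\varphi\la\hat\sigma_b,\hat\sigma_c\ra+o(1).
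\]
We rewrite the first integral by testing the balance of the new pair with $\varphi\hat g_c$. The change becomes
\begin{equation}\label{change}
-\int_U\psi_\ep^2a^2\Big[\varphi\big(\la E_b,E_c\ra+\lambda_bz_b\cdot z_c\big)+\nabla\varphi\cdot(\C E_b)z_c\Big]+o(1).
\end{equation}
The primitive of $\psi^2-1$ is bounded by $1$. Therefore
\[
\Big|\int_U(\psi_\ep^2-1)\theta\Big|\le\ep\|\nabla\theta\|_{L^1(U)}
\]
for every Lipschitz function $\theta$ with compact support in $U$. Moreover, the constant vector $F:=(\C E_b)z_c$ is orthogonal to $\nu$, so that
\[
\int_U(\psi_\ep^2-1)\,a^2F\cdot\nabla\varphi=-\int_U(\psi_\ep^2-1)\,\varphi\,F\cdot\nabla(a^2).
\]
Hence $\psi_\ep^2$ can be replaced by $1$ in \eqref{change}, which is what we had to show.

Under (C$'$) all plate terms have $z=0$, and the fields $g_b$ are never modified.
\end{proof}

We can now prove the main result of the paper.

\begin{teo}\label{main}
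A family of states is attainable if and only if it satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}. It is strongly attainable if and only if it satisfies {\rm(A)}, {\rm(B)} and {\rm(C$'$)}.

In both cases the sieve can be chosen so that each $K_j$ lies in a finite union of smooth hypersurfaces, and so that displacements and strains converge strongly in $L^r(\Omega)$ for every $1\le r<2$.
\end{teo}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. For the converse, consider first $k$ states. Given a small $\delta>0$, take the fields of Lemma~\ref{fields} and apply Proposition~\ref{many} with $\omega=\Omega$. Put $\Phi_b:=g_b-\Psi_b\in V(\Omega\setminus K)$. Then $e(\Phi_b)=\sigma_b+p_b-e(\Psi_b)$, and in $L^2(\Omega\setminus K)$
\[
\|e(\Phi_b)-\sigma_b'\|+\|h_b-\lambda_b\Phi_b-f_b'\|\le C(1+\lambda_b)\delta .
\]
Let $v:=T_K^{\lambda_b}h_b-\Phi_b$. Since $(\sigma_b',f_b')$ is balanced in $\Omega\setminus K$,
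\[
\int_{\Omega\setminus K}|e(v)|^2+\lambda_b|v|^2=\int_{\Omega\setminus K}\la\sigma_b'-e(\Phi_b),e(v)\ra+(h_b-\lambda_b\Phi_b-f_b')\cdot v .
\]
Hence $T_K^{\lambda_b}h_b-g_b$ and $e(T_K^{\lambda_b}h_b)-\sigma_b$ tend to zero in the norm of $L^2(\Omega\setminus K)$ as $\delta\to0$. We also have $K\subset U$ and $|K|\le C\delta$. By \eqref{close},
\[
T_K^{\lambda_b}h_b\to u_b,\qquad e(T_K^{\lambda_b}h_b)\to q_b\qquad\text{in }L^1(\Omega).
\]
Under (C$'$) the first convergence holds in $L^2(\Omega)$.

We may replace $K$ by $\partial K$. Indeed, the problem in $\Omega\setminus\partial K$ splits into the problem in $\Omega\setminus K$ and a problem in the interior of $K$. By \eqref{apriori}, the solution of the latter and its strain tend to zero in $L^2$.

Now let the family be arbitrary. Choose a countable subfamily that is dense in it for the norm topology of the four components. A diagonal argument gives one sieve for which the above convergences hold for all states of the subfamily. They extend to the whole family, because the solutions depend on $(\lambda,h)$ in a locally Lipschitz way, uniformly in $j$. Finally, by \eqref{apriori}, convergence in $L^1$ implies strong convergence in $L^r$ for $r<2$ and weak convergence in $L^2$.
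\end{proof}

\section{Transmission conditions}\label{sec:laws}

\subsection{Characterisation of the limit laws}
In this subsection $|M|=0$, so that $H^1(\Omega;\R^n)\subset V(\Omega\setminus M)$.

\begin{dfn}
A \emph{transmission law} is a lower semicontinuous quadratic form $Q\colon V(\Omega\setminus M)\to[0,\infty]$ that vanishes on $H^1(\Omega;\R^n)$. Let $\Lambda\subset(0,\infty)$ be non-empty. A sieve \emph{generates} the laws $(Q_\lambda)_{\lambda\in\Lambda}$ if, for all $\lambda\in\Lambda$ and all $h$, the solutions $T_{K_j}^\lambda h$ converge weakly in $L^2(\Omega)$ to the minimiser of \eqref{limfun}.
\end{dfn}

We write $Q(v,w)$ for the associated bilinear form. By the Cauchy--Schwarz inequality, $Q(v)$ depends only on the class of $v$ modulo $H^1(\Omega;\R^n)$. When $M$ is a hypersurface, this class is the jump $[v]$.

\begin{teo}\label{thm:laws}
Every sieve on $M$ has a subsequence that generates a family of transmission laws $(Q_\lambda)_{\lambda>0}$. A given family $(Q_\lambda)_{\lambda\in\Lambda}$ of transmission laws is generated by some sieve if and only if the following two conditions hold.
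\begin{enumerate}[\rm(i)]
\item The laws have a common domain $D$, which is stable under multiplication by functions in $C^1(\R^n)$.
\item Inequality \eqref{crit} holds for all $k$, all $\lambda_b\in\Lambda$, all $v_b\in D$, and all $\varphi\in C^1(\R^n;\R^{k\times k})$ that are admissible on $M$.
\end{enumerate}
The convergence can be made strong in $L^2(\Omega)$ if and only if, in addition, \eqref{crit} holds for all $\varphi$ that are positive on $M$.
\end{teo}

\begin{proof}
Let $\mathscr F_K^\lambda(v):=\int_{\Omega\setminus K}|e(v)|^2+\lambda|v|^2$ if $v\in V(\Omega\setminus K)$ and $v=0$ a.e.\ on $K$, and let $\mathscr F_K^\lambda(v):=\infty$ otherwise. Denoting by $(\cdot,\cdot)$ the scalar product of $L^2(\Omega;\R^n)$, we have
\begin{equation}\label{leg}
(T_K^\lambda h,h)=\max_v\big\{2(h,v)-\mathscr F_K^\lambda(v)\big\}.
\end{equation}
Suppose that $T_{K_j}^\lambda$ converges weakly to an operator $T^\lambda$. By Proposition~\ref{prop:nec}, this holds along a subsequence for all $\lambda$. Then $T_\emptyset^\lambda\le T^\lambda\le T_M^\lambda$. The first inequality follows by inserting $1_{\Omega\setminus K_j}T_\emptyset^\lambda h$ in \eqref{leg}. The second follows from (B) and weak lower semicontinuity. Hence the closed form
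\[
\mathscr F^\lambda(v):=\sup_h\big\{2(h,v)-(T^\lambda h,h)\big\}
\]
of the operator $(T^\lambda)^{-1}$ satisfies $\mathscr F_M^\lambda\le\mathscr F^\lambda\le\mathscr F_\emptyset^\lambda$. So $Q_\lambda:=\mathscr F^\lambda-\mathscr F_M^\lambda$ is a transmission law, and $T^\lambda h$ minimises \eqref{limfun}. This is the only law with these minimisers, because a closed form is determined by its operator.

We prove (i) for these laws. If $\lambda<\lambda'$, then $T^{\lambda'}\le T^\lambda\le(\lambda'/\lambda)T^{\lambda'}$, as this holds for each $j$. So the forms $\mathscr F^\lambda$ have a common domain $D$ and define equivalent norms on it. By \eqref{leg}, $v_j\wto v$ implies $\mathscr F^\lambda(v)\le\liminf_j\mathscr F^\lambda_{K_j}(v_j)$. For $u=T^\lambda h$ and $\theta\in C^1(\R^n)$ we deduce that
\[
\mathscr F^\lambda(\theta u)\le\liminf_j\mathscr F_{K_j}^\lambda(\theta\,T^\lambda_{K_j}h)\le c\,(T^\lambda h,h)=c\,\mathscr F^\lambda(u),
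\]
with $c$ independent of $h$. The range of $T^\lambda$ is dense in $D$. Therefore multiplication by $\theta$ is a bounded operator on $D$, and (i) holds.

Now let $(Q_\lambda)$ be any family of laws satisfying (i). For $\lambda\in\Lambda$ and $h\in L^2(\Omega;\R^n)$, the minimiser $u$ of \eqref{limfun} satisfies
\[
\int_{\Omega\setminus M}\la e(u),e(v)\ra+\lambda u\cdot v+Q_\lambda(u,v)=\int_\Omega h\cdot v\qquad\text{for all }v\in D .
\]
Taking $v\in H^1(\Omega;\R^n)$, we see that the states $(\lambda,h,u,e(u))$ satisfy (A). They obviously satisfy (B). Taking $v=\theta u_c$, we get
\begin{equation}\label{WQ}
W_{bc}(\theta)=Q_{\lambda_b}(u_b,\theta u_c).
\end{equation}
Hence (ii) implies (C), and Theorem~\ref{main} provides a sieve generating $(Q_\lambda)$.

Conversely, suppose that the family is generated by a sieve. Then (i) holds. The strains converge weakly to $e(u)$, by \eqref{apriori} and because $|M|=0$. So (C) holds, and by \eqref{WQ} we have \eqref{crit} whenever $v_b$ belongs to the range of $T^{\lambda_b}$. By density and the boundedness of multiplication, \eqref{crit} holds for all $v_b\in D$.

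The last assertion follows in the same way from the part of Theorem~\ref{main} concerning (C$'$).
\end{proof}

\subsection{Local laws, nonlocal laws and the limiting speed}

\begin{example}\label{ex:cap}
Let $M\subset\Omega$ be a compact $C^1$ hypersurface with boundary, as in \cite{DFZ}. After a Borel choice of the normal, the jump $[v]$ is defined up to sets of capacity zero. Let $\mu$ be a Borel measure on $M$ that vanishes on these sets, and let $B$ be a Borel field of non-negative symmetric matrices. Then
\[
Q(v):=\int_MB[v]\cdot[v]\,d\mu
\]
is a transmission law. Its lower semicontinuity follows from Fatou's lemma, since strong convergence implies quasi-everywhere convergence of the jumps along a subsequence. It satisfies (i), and it satisfies \eqref{crit} for all $\varphi$ that are positive on $M$. Hence one sieve generates $Q$ for all $\lambda$, with strong convergence in $L^2(\Omega)$. This is the vectorial form of the density theorem of \cite{DFZ} for $p=2$.
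\end{example}

We next show that, unlike in the scalar case, there are other laws. Let the material be isotropic, $\C E=2\mathsf mE+\mathsf l(\operatorname{tr}E)I$, with $\mathsf m>0$ and $n\mathsf l+2\mathsf m>0$. Let $M\subset\Omega$ be a closed $(n-1)$-dimensional disc in $\{x_n=0\}$. Denote by $P_\nu$ the orthogonal projection of $\Sy$ onto $\Sy_\nu$, and put $P:=P_{e_n}$. Let $X:=H_0^1(M;\R^{n-1}\times\{0\})$, and regard its elements as functions independent of $x_n$. For $\kappa>0$ define
\[
m_\lambda(\phi):=\int_M\kappa|Pe(\phi)|^2+\lambda|\phi|^2\,d\mathscr H^{n-1}\quad\text{if }\phi\in X,\qquad m_\lambda(\phi):=\infty\quad\text{otherwise}.
\]
This is the energy of a membrane whose longitudinal waves have speed $\sqrt\kappa\,c_{\rm pl}$, where
\[
c_{\rm pl}^2:=\frac{4\mathsf m(\mathsf l+\mathsf m)}{\mathsf l+2\mathsf m}.
\]
The plate velocity $c_{\rm pl}$ is strictly smaller than the speed $\sqrt{\mathsf l+2\mathsf m}$ of pressure waves, unless $\mathsf l=0$. By Korn's inequality in $X$, the following forms are transmission laws:
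\[
Q_\lambda(v):=m_\lambda([v]),\qquad Q'_\lambda(v):=\min_{\phi\in X}\Big\{m_\lambda(\phi)+\int_M|[v]-\phi|^2\,d\mathscr H^{n-1}\Big\}.
\]

\begin{cor}\label{cor:speed}
The family $(Q_\lambda)_{\lambda>0}$ is generated by a sieve if and only if $\kappa\le1$. For $\kappa\le1$, the family $(Q'_\lambda)_{\lambda>0}$ is also generated by a sieve. Each $Q_\lambda'$ is nonlocal: there are $v$ and $w$ whose jumps have disjoint supports and $Q'_\lambda(v,w)\ne0$.
\end{cor}

\begin{proof}
Condition (i) is clear for both families. Let $\kappa\le1$, let $\varphi$ be admissible on $M$, and let $\phi_b\in X$. Put $E_b:=Pe(\phi_b)\in\Sy_{e_n}$. The normal derivative of $\varphi$ does not contribute to $\la E_b,\nabla\varphi_{bc}\odot\phi_c\ra$. Hence
\begin{equation}\label{mem}
\sum_{b,c}m_{\lambda_b}(\phi_b,\varphi_{bc}\phi_c)=\int_M\kappa\,\mathcal A_\varphi(x;E,\phi)+(1-\kappa)\,\mathcal A_\varphi(x;0,\phi)\ge0 .
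\end{equation}
This is (ii) for $(Q_\lambda)$. For $(Q'_\lambda)$, let $\phi_b$ be the minimiser in the definition of $Q'_{\lambda_b}(v_b)$. Its Euler equation gives
\[
Q'_{\lambda_b}(v_b,\theta v_c)=\int_M\theta\,([v_b]-\phi_b)\cdot([v_c]-\phi_c)+m_{\lambda_b}(\phi_b,\theta\phi_c).
\]
So (ii) follows from \eqref{mem} and from the positivity of $\varphi$.

We have $Q'_\lambda(v,w)=\int_M([v]-H[v])\cdot[w]$, where $H$ is the compact non-zero operator on $L^2(M;\R^n)$ that maps a jump to the minimiser $\phi$. Every smooth field with compact support in the relative interior of $M$ is a jump. If $Q'_\lambda$ were local, $H$ would therefore commute with multiplication by the characteristic functions of cubes. It would then be a multiplication operator, which is impossible for a compact non-zero operator.

Finally, suppose that $(Q_\lambda)_{\lambda>0}$ is generated by a sieve. Let primes denote projections onto $\nu^\perp$, and put $\mathsf l^*:=2\mathsf l\mathsf m/(\mathsf l+2\mathsf m)$. Then
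\[
|P_\nu(\xi\odot z)|^2=\min_{a\in\R^n}|\xi\odot z+a\odot\nu|^2=\mathsf m|\xi'|^2|z'|^2+(\mathsf m+\mathsf l^*)(\xi'\cdot z')^2\le c_{\rm pl}^2|\xi|^2|z|^2 .
\]
Here we used that $2\mathsf m+\mathsf l^*=c_{\rm pl}^2$, that $\mathsf m+\mathsf l^*>0$ if $n\ge3$, and that $\xi'$ and $z'$ are parallel if $n=2$. Equality holds for $\nu=e_n$ and $\xi=z=e_1$. It follows that, for $k=1$, the function $\varphi(x):=e^{2\beta x_1}$ with $\beta:=\sqrt\lambda/c_{\rm pl}$ is admissible. Let $w\ne0$ be a smooth scalar function with compact support in the relative interior of $M$, and choose $v$ with $[v]=e^{-\beta x_1}w\,e_1$. Then \eqref{crit} reads
\[
0\le Q_\lambda(v,\varphi v)=\int_M\kappa|P(\nabla w\odot e_1)|^2+\lambda(1-\kappa)w^2 .
\]
Letting $\lambda\to\infty$, we obtain $\kappa\le1$.
\end{proof}

We close with an example in which the cracks fill the body.

\begin{example}
Let $M=\overline\Omega$ and let $\C$ be arbitrary. Let $B_0(x)$ and $B_1(x)$ be bounded measurable fields of self-adjoint operators on $\Sy$, with $B_0$ uniformly positive and $B_1\ge0$. Consider the frequency-dependent constitutive law
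\[
e(u)=q+\tau,\qquad q=(B_0+\lambda B_1)\tau .
\]
For each $(\lambda,h)$, this law and (A) determine a state with $u\in H^1(\Omega;\R^n)$. For these states
\[
W_{bc}(\varphi)=\int_\Omega\varphi\la q_b,\tau_c\ra=\int_\Omega\varphi\,\la(B_0+\lambda_bB_1)\tau_b,\tau_c\ra .
\]
An admissible $\varphi$ satisfies $\sum\varphi_{bc}s_bs_c\ge0$ and $\sum\lambda_b\varphi_{bc}s_bs_c\ge0$ for all real $s_b$, as one sees by taking $z=0$ and $E=0$ respectively. So (C) holds, and (C$'$) holds if $B_1=0$. By Theorem~\ref{main}, the law is produced for all $\lambda$ by a single sequence of cracks of zero volume. The case $B_1=0$ gives, at zero porosity, the softer static tensors considered in \cite{MBH,Bo}. For $B_1\ne0$, the inertia of the limit medium depends on its inelastic strain.
\end{example}

\end{document}
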